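\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Pro}{\mathcal{T}}
\newcommand{\src}{\underline{s}}
\newcommand{\tar}{\underline{t}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pa}{\partial}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}\sigma}\Big|_{\sigma=0}}

\begin{document}

\title{Linearisations of reduced higher tangent bundles\\
and prolongations of Lie algebroids: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Reduced higher tangent bundles} $\A^k(\G)$ of Lie groupoids are a basic
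source of \emph{weighted Lie algebroids}. By a theorem of Bruce, Grabowska \&
Grabowski, the linearisation of $\A^k(\G)$ is the prolongation of
$\A^{k-1}(\G)$ with respect to the Lie algebroid of $\G$. The known argument
linearises the higher tangent bundles of the source fibres and then divides by
the groupoid. We give a direct proof. The isomorphism is defined by a single
product of curves, and one application of the chain rule shows that it is
unitriangular in homogeneous coordinates. This computation forms no quotient
by $\G$ and uses neither associativity nor inverses.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bundles whose fibre coordinates carry positive integer weights arise whenever
one keeps more than the first derivative of a curve. They are the \emph{graded
bundles} of Grabowski \& Rotkiewicz \cite{GR}, and the model example is the
higher tangent bundle $\sT^kN$. In the presence of symmetries, $\sT^kN$ gives
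way to the bundle $\A^k(\G)$ of $k$-jets of curves that start at a unit of a
Lie groupoid $\G$ and stay in one source fibre; see J\'o\'zwikowski \&
Rotkiewicz \cite{JR}. For $k=1$ this is the Lie algebroid $\A(\G)$.

For $k>1$ these bundles have no natural linear structure, and so no Lie
bracket of sections. Bruce, Grabowska \& Grabowski \cite{BGG} therefore attach
to a graded bundle $F_k$ a vector bundle $D(F_k)\to F_{k-1}$, its
\emph{linearisation}, and look for brackets there that respect the weights.
The theorem which they single out as a main result \cite[Theorem 5.1]{BGG}
says that $D(\A^k(\G))$ is canonically such a \emph{weighted Lie algebroid},
and that
\begin{equation}\label{eq:main}
D(\A^k(\G))\simeq \Pro^{\A(\G)}\A^{k-1}(\G).
\end{equation}
The right-hand side is a pull-back Lie algebroid in the sense of Higgins \&
Mackenzie \cite{HM}, known in geometric mechanics as a \emph{prolongation}
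(cf.\ Mart\'{\i}nez \cite{M1}).

The derivation of \eqref{eq:main} in \cite{BGG} goes by reduction. It starts
from the isomorphism $D(\sT^kN)\simeq\sT\sT^{k-1}N$, which is worked out in
\cite[Section 2.2]{BGG2}. Functoriality of $D$ lifts the groupoid action to
the linearisation. Next one needs to know that linearisation commutes with
reduction; this is stated without proof for principal bundles and then applied
to groupoids. A trivialisation identifies the quotient. Finally, the degree of
the bracket is found as for an Atiyah algebroid, and a correspondence between
brackets and graded morphisms converts it into the definition of a weighted
algebroid. The result is recalled in \cite{BGG2,BGG3}, and we know of no other
proof.

In this paper we replace that chain by one computation. An element of the
prolongation is the velocity of a pair $(g_\sigma,\gamma_\sigma)$, where
$g_\sigma$ is an arrow and $\gamma_\sigma$ is a curve starting at the unit
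over its target. We send it to the velocity of the family of curves
\[
t\longmapsto\gamma_{\sigma t}(t)\cdot g_{\sigma t}.
\]
By the two unit laws, the matrix of this map is triangular with identities on
the diagonal. The same matrix shows that the map is well defined, smooth,
linear and weight preserving. None of the results listed in the previous
paragraph is used, and the case of $\sT^kN$ comes out as an example.\smallskip

\noindent\textbf{Remarks on earlier ideas.} The substitution
$\chi(\sigma,t)\mapsto\chi(\sigma t,t)$ is not ours. It is the device used for
$\sT^kN$ in \cite{BGG2}, the work closest to this one, and it expresses the
classical vertical endomorphism of higher order mechanics \cite{CSC}.
Mart\'{\i}nez \cite{M2} has a vertical endomorphism for jets of admissible
curves on a Lie algebroid. Our contribution is to make the substitution inside
the groupoid product and to invert the resulting map directly, so that
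reduction is not needed. We also check that the bracket obtained is the one
in \cite{BGG}.\smallskip

\noindent\textbf{Our use of the literature.} From \cite{BGG} we take
definitions only. Beyond these we use three classical constructions, each
recalled below: the Lie algebroid of a Lie groupoid \cite{Mac}, the
prolongation \cite{HM}, and the double vector bundle morphism that encodes a
Lie algebroid \cite{GU}.\smallskip

\noindent\textbf{Arrangement of the paper.} Section \ref{sec:graded} contains
the definitions and a check of the weights on a prolongation. In Section
\ref{sec:main} we construct the isomorphism and prove the theorem. Section
\ref{sec:examples}, on which the proof does not depend, gives examples and the
comparison with the bracket obtained by reduction.

\section{Graded bundles and weighted algebroids}\label{sec:graded}

\subsection{Graded bundles and their linearisations}

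Throughout, $k\geq1$, all maps are smooth, and jets are taken at $0\in\R$.

A \emph{graded bundle} $\tau:F_k\to M$ of degree $k$ is a fibre bundle with
local trivialisations $(x,y_1,\dots,y_k)$, where $x=(x^i)$ are coordinates on
$M$ and $y_w$ ranges over some $\R^{r_w}$, such that the homotheties
\[
h_\lambda(x,y_1,\dots,y_k)=(x,\lambda y_1,\dots,\lambda^ky_k),
\qquad\lambda\in\R,
\]
are globally defined. We say that $x$ has weight $0$ and $y_w$ has weight $w$.
Changes of coordinates are polynomial in the $y_w$ and preserve the weight.
Forgetting $y_k$ gives a graded bundle $F_{k-1}$.

A \emph{$\mathcal{GL}$-bundle of degree $k$} is a vector bundle whose total
space is also a graded bundle of degree $k-1$, with homotheties commuting with
scalar multiplication. Its base coordinates have bi-weights $(w,0)$ and its
linear coordinates have bi-weights $(w,1)$, where $0\le w\le k-1$. Morphisms
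preserve the bi-weight.

\begin{definition}[\cite{BGG}]
Let $VF_k=\ker\sT\tau$, with coordinates $(x,y_w,\dot y_w)$, $1\le w\le k$.
The \emph{linearisation} $D(F_k)$ is obtained from $VF_k$ by forgetting $y_k$.
It is the $\mathcal{GL}$-bundle of degree $k$ over $F_{k-1}$ with coordinates
\begin{equation}\label{eq:Dcoords}
(\underbrace{x}_{(0,0)},~\underbrace{y_w}_{(w,0)};~
\underbrace{\dot y_1}_{(0,1)},~\underbrace{\dot y_{w+1}}_{(w,1)}),
\qquad 1\le w\le k-1.
\end{equation}
We write $\mathrm{p}:VF_k\to D(F_k)$ for the projection.
\end{definition}

This makes sense because $y_k$ enters a change of coordinates on $F_k$ only
through a term $T(x)y_k$ of $y_k'$, and so it is absent from the
transformation laws of the coordinates \eqref{eq:Dcoords}.

\subsection{Weighted Lie algebroids and prolongations}

Let $E$ be a Lie algebroid with base coordinates $q^\alpha$ and linear
coordinates $z^I$. In the corresponding frame write
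$\rho(e_I)=\rho^\alpha_I\pa_\alpha$ and $[e_I,e_J]=C_{IJ}^Ke_K$. Let
$p_\alpha,\pi_I$ be the momenta conjugate to $q^\alpha,z^I$. The structure of
$E$ is encoded by the double vector bundle morphism
$\epsilon:\sT^*E\to\sT E^*$ covering the identity of $E^*$ and given by
$(q,z,p,\pi)\mapsto(q,\pi,\delta q,\delta\pi)$, where (see \cite{GU})
\begin{equation}\label{eq:epsilon}
\delta q^\alpha=\rho^\alpha_Iz^I,\qquad
\delta\pi_J=\rho^\alpha_Jp_\alpha+C_{IJ}^Kz^I\pi_K.
\end{equation}
If $E$ is also a $\mathcal{GL}$-bundle of degree $k$, the first component of
its bi-weight induces a third grading on $\sT^*E$ and $\sT E^*$. The momentum
conjugate to a coordinate of weight $w$ is given weight $k-1-w$, and
$\delta q,\delta\pi$ are given the weights of $q,\pi$.

\begin{definition}[\cite{BGG}]
Such an $E$ is a \emph{weighted Lie algebroid of degree $k$} if $\epsilon$ is
a morphism of triple graded bundles, that is, if \eqref{eq:epsilon} also
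preserves this third grading.
\end{definition}

\begin{definition}[\cite{HM}]
Let $\A\to M$ be a Lie algebroid and $\tau:B\to M$ a surjective submersion.
The \emph{prolongation} of $B$ with respect to $\A$ is the Lie algebroid
\[
\Pro^{\A}B=\{(Y,Z)\in\A\times\sT B:\ \rho(Y)=\sT\tau(Z)\}
\]
over $B$, with anchor $(Y,Z)\mapsto Z$ and with bracket determined by
\begin{equation}\label{eq:bracket}
[(Y_1,Z_1),(Y_2,Z_2)]=([Y_1,Y_2],[Z_1,Z_2])
\end{equation}
on \emph{projectable} sections. These are the pairs consisting of a section
$Y$ of $\A$ and a vector field $Z$ on $B$ that projects onto $\rho(Y)$.
\end{definition}

\begin{proposition}\label{prop:weights}
If $B$ is a graded bundle of degree $k-1$, then $\Pro^{\A}B$, with homotheties
$(Y,Z)\mapsto(Y,\sT h_\lambda Z)$, is a weighted Lie algebroid of degree $k$.
\end{proposition}

\begin{proof}
Choose a local frame $e_a$ of $\A$, with structure functions $\rho_a^i(x)$ and
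$C_{ab}^c(x)$. Writing $Y=\xi^ae_a$ and
$Z=\xi^a\rho_a^i\,\pa_{x^i}+\sum_w v_w\cdot\pa_{y_w}$ gives homogeneous
coordinates
\begin{equation}\label{eq:Pcoords}
(\underbrace{x}_{(0,0)},~\underbrace{y_w}_{(w,0)};~
\underbrace{\xi}_{(0,1)},~\underbrace{v_w}_{(w,1)}),
\qquad 1\le w\le k-1.
\end{equation}
The corresponding frame consists of the projectable sections
$(e_a,\rho_a^i\pa_{x^i})$ and $(0,\pa_{y_w})$. By \eqref{eq:bracket}, the only
non-zero coefficients of its brackets are the $C_{ab}^c(x)$. If
$p_i,p^w,\pi_a,\pi^w$ are conjugate to $x^i,y_w,\xi^a,v_w$, then
\eqref{eq:epsilon} reads
\[
\delta x^i=\rho^i_a\xi^a,\qquad \delta y_w=v_w,\qquad
\delta\pi_b=\rho^i_bp_i+C_{ab}^c\xi^a\pi_c,\qquad \delta\pi^w=p^w.
\]
These equations are homogeneous of weights $0$, $w$, $k-1$ and $k-1-w$.
\end{proof}

\section{Linearisations of reduced higher tangent bundles}\label{sec:main}

\subsection{Jets of curves in source fibres}

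Let $\G\rightrightarrows M$ be a Lie groupoid with source $\src$, target
$\tar$, units $1_m$ and source fibres $\G_m=\src^{-1}(m)$. The product
$g'\cdot g$ is defined when $\src(g')=\tar(g)$, and
\begin{equation}\label{eq:units}
\src(g'\cdot g)=\src(g),\qquad g\cdot1_{\src(g)}=g,\qquad
1_{\tar(g)}\cdot g=g.
\end{equation}
As in \cite{BGG,JR}, put
\[
\A^k=\A^k(\G)=\{\sj^k\gamma\ :\ \gamma:(\R,0)\to(\G_m,1_m),\ m\in M\}.
\]
This is the bundle also denoted $\sT^k\G/\G$ in \cite{BGG}. Its projection is
$\tau(\sj^k\gamma)=m$, and its homotheties are the reparametrisations
$t\mapsto\lambda t$. We have $\A^0=M$, while $\A=\A^1$ is the Lie algebroid of
$\G$, with anchor $\rho=\sT\tar|_{\A}$ and the bracket of right-invariant
vector fields.

Since $\src$ is a submersion and the units form a section of it, every unit
has an \emph{adapted chart} $(x,u)$: here $x$ are the coordinates of the
source, and $u\in\R^r$ vanishes on the units. The Taylor expansion
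\[
u(\gamma(t))=y_1t+\dots+y_kt^k+O(t^{k+1})
\]
gives homogeneous coordinates $(x,y_1,\dots,y_k)$ on $\A^k$. Thus $\A^k$ is a
graded bundle of degree $k$, and forgetting $y_k$ yields $\A^{k-1}$. With the
frame $e_a=\pa/\pa u^a$ of $\A$, one adapted chart supplies both the
coordinates \eqref{eq:Dcoords} on $D(\A^k)$ and the coordinates
\eqref{eq:Pcoords} on $\Pro^{\A}\A^{k-1}$.

\subsection{The canonical isomorphism}

Let $(Y,Z)\in\Pro^{\A}\A^{k-1}$ lie over $b\in\A^{k-1}$, and put $m=\tau(b)$.
The condition $\sT\tar(Y)=\sT\tau(Z)$ says that $(Y,Z)$ is tangent at
$(1_m,b)$ to
\[
\{(g,b')\in\G_m\times\A^{k-1}:\ \tar(g)=\tau(b')\},
\]
which is a submanifold because $\tau$ is a submersion. We can therefore write
\begin{equation}\label{eq:rep}
(Y,Z)=\dds\big(g_\sigma,\ \sj^{k-1}\gamma_\sigma\big),
\end{equation}
where $g_\sigma\in\G_m$, $g_0=1_m$, and $\gamma_\sigma$ is a curve in
$\G_{\tar(g_\sigma)}$ starting at the unit. We require $\gamma_\sigma(t)$ to
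be smooth in $(\sigma,t)$; Taylor polynomials in an adapted chart provide such
representatives. For small $\sigma$ and $t$ set
\begin{equation}\label{eq:curve}
c_\sigma(t)=\gamma_{\sigma t}(t)\cdot g_{\sigma t}.
\end{equation}
Every $c_\sigma$ is a curve in $\G_m$ starting at $1_m$. Hence
$\sigma\mapsto\sj^kc_\sigma$ stays in one fibre of $\A^k\to M$, and we may put
\begin{equation}\label{eq:Phi}
\Phi(Y,Z)=\mathrm{p}\Big(\dds\sj^kc_\sigma\Big)\in D(\A^k).
\end{equation}

\begin{theorem}\label{thm:main}
For every Lie groupoid $\G$ and every $k\geq1$, formula \eqref{eq:Phi} is
independent of the representatives in \eqref{eq:rep} and defines an
isomorphism of $\mathcal{GL}$-bundles
\[
\Phi:\Pro^{\A(\G)}\A^{k-1}(\G)\longrightarrow D(\A^k(\G))
\]
over the identity of $\A^{k-1}(\G)$. Thus $D(\A^k(\G))$ is canonically a
weighted Lie algebroid of degree $k$, isomorphic to the prolongation.
\end{theorem}

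\begin{proof}
Take an adapted chart around $1_m$. For small $u,u'$, let $\mu(x,u',u)$ be the
fibre coordinate of $g'\cdot g$, where $g=(x,u)$ and $g'$ is the arrow with
source $\tar(g)$ and fibre coordinate $u'$. The unit laws \eqref{eq:units} say
that $\mu(x,u',0)=u'$ and $\mu(x,0,u)=u$. Hence
\[
\frac{\pa\mu}{\pa u'}(x,u',0)=\Id,\qquad\text{and}\qquad
L(x,u'):=\frac{\pa\mu}{\pa u}(x,u',0)\quad\text{satisfies}\quad L(x,0)=\Id.
\]
Put $y(t)=u(\gamma_0(t))$ and
$v(t)=\pa_\sigma|_{\sigma=0}\,u(\gamma_\sigma(t))$. By \eqref{eq:rep}, the
coordinates $(x,y_w;\xi,v_w)$ of $(Y,Z)$ satisfy
\[
\xi=\dds u(g_\sigma),\qquad
y(t)=\sum_{w=1}^{k-1}y_wt^w+O(t^k),\qquad
v(t)=\sum_{w=1}^{k-1}v_wt^w+O(t^k).
\]
Since $c_0=\gamma_0$, the element \eqref{eq:Phi} lies over $b=(x,y_w)$. Its
linear coordinates $\dot y_1,\dots,\dot y_k$ are the coefficients of
$t,\dots,t^k$ in the Taylor expansion of
\begin{equation}\label{eq:chain}
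\dds u(c_\sigma(t))
=\dds\mu\big(x,\,u(\gamma_{\sigma t}(t)),\,u(g_{\sigma t})\big)
=t\,\big(v(t)+L(x,y(t))\,\xi\big).
\end{equation}
Expand $L(x,y(t))=\Id+\sum_{w=1}^{k-1}L_wt^w+O(t^k)$. By Taylor's formula,
$L_w$ is a polynomial in $y_1,\dots,y_w$ with coefficients smooth in $x$. It
has weight $w$, because each $y_j$ is accompanied by $t^j$. So
\eqref{eq:chain} gives
\begin{equation}\label{eq:shear}
\dot y_1=\xi,\qquad
\dot y_{w+1}=v_w+L_w(x,y_1,\dots,y_w)\,\xi\qquad(1\le w\le k-1).
\end{equation}

The right-hand sides involve only the coordinates of $(Y,Z)$, so $\Phi$ does
not depend on the representatives. It does not depend on the chart, as none
occurs in \eqref{eq:Phi}. By \eqref{eq:shear} it is smooth and fibrewise
linear, it preserves the bi-weights \eqref{eq:Dcoords} and \eqref{eq:Pcoords},
and it has the smooth inverse $\xi=\dot y_1$,
$v_w=\dot y_{w+1}-L_w\dot y_1$. The last assertion now follows from
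Proposition \ref{prop:weights}.
\end{proof}

\begin{remark}
The isomorphism is natural in $\G$. Indeed, a morphism $f$ of Lie groupoids
takes the family \eqref{eq:curve} built from $(g_\sigma,\gamma_\sigma)$ to the
one built from $(f(g_\sigma),f\circ\gamma_\sigma)$.
\end{remark}

\begin{remark}\label{rem:nonassoc}
The only properties of the product used to obtain \eqref{eq:shear} are its
smoothness and \eqref{eq:units}, both near the units. The
$\mathcal{GL}$-bundle $\Pro^{\A}\A^{k-1}$ depends on the anchor of $\A$ but
not on its bracket. Hence the isomorphism of $\mathcal{GL}$-bundles holds,
with the same proof, for products that are local or non-associative (see
\cite{GRa} for non-associative analogues of Lie groupoids). Without
associativity, right translations need not form an action by which one could
reduce.
\end{remark}

\section{Examples and comparison with reduction}\label{sec:examples}

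\subsection{Pair groupoids and matrix groups}

\begin{example}
Let $\G=N\times N$ be the pair groupoid, with $\src(n',n)=n$. Then
$\A^k=\sT^kN$, and the prolongation is $\sT\sT^{k-1}N$ because the anchor is
the identity. In the adapted chart $x=n$, $u=n'-n$ we have $\mu=u'+u$, so all
the $L_w$ vanish. Theorem \ref{thm:main} gives
$D(\sT^kN)\simeq\sT\sT^{k-1}N$, with $\dot y_1=\xi$ and $\dot y_{w+1}=v_w$.
\end{example}

\begin{example}
Let $\G=\mathrm{GL}(n,\R)$ and $u=g-1$. Then $\mu=u'+u+u'u$, and
\eqref{eq:shear} becomes
\[
\dot y_1=\xi,\qquad\dot y_{w+1}=v_w+y_w\xi.
\]
By Remark \ref{rem:nonassoc}, the same formula holds for the non-zero
octonions.
\end{example}

\subsection{Relation to right-invariant vector fields}

In \cite{BGG} the bracket on $D(\A^k)$ comes from invariant vector fields. We
verify that Theorem \ref{thm:main} gives this very bracket. For the comparison
we use right trivialisation, as is done there.

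Let $P=\bigcup_m\sT^{k-1}\G_m$. Call a vector field $W$ on $P$
\emph{invariant} if it is tangent to each $\sT^{k-1}\G_m$ and is preserved by
right translations. For $b\in\A^{k-1}\subset P$ over $m$, choose
$\chi:(\R^2,0)\to(\G_m,1_m)$ representing $W(b)$, and define $\widehat W(b)$
by
\[
W(b)=\dds\sj^{k-1}\big(t\mapsto\chi(\sigma,t)\big),\qquad
\widehat W(b)=\mathrm{p}\Big(\dds\sj^k\big(t\mapsto\chi(\sigma t,t)\big)\Big).
\]
This is the identification of \cite[Section 2.2]{BGG2}, applied to $N=\G_m$.

\begin{proposition}
The map $W\mapsto\widehat W$ is a well-defined bijection from invariant vector
fields onto sections of $D(\A^k)$. It takes the Lie bracket of vector fields
to the bracket of Theorem \ref{thm:main}, and the anchor of $\widehat W$ is
the projection of $W$ to $P/\G=\A^{k-1}$.
\end{proposition}

\begin{proof}
The map $(g,\sj^{k-1}\gamma)\mapsto\sj^{k-1}(\gamma\cdot g)$ is a
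diffeomorphism
\[
\{(g,b)\in\G\times\A^{k-1}:\ \tar(g)=\tau(b)\}\longrightarrow P,
\]
with inverse $\sj^{k-1}c\mapsto(c(0),\sj^{k-1}(c\cdot c(0)^{-1}))$. Under it,
right translations $R_g$ act on the first factor only. The invariant vector
fields are therefore exactly the fields
\[
W(g,b)=(\sT R_g\,Y(b),\,Z(b)),
\]
where $(Y,Z)$ is a section of $\Pro^{\A}\A^{k-1}$. Such a field projects onto
$Z$. If $\chi$ represents $W(b)$, then $g_\sigma=\chi(\sigma,0)$ and
$\gamma_\sigma(t)=\chi(\sigma,t)\cdot g_\sigma^{-1}$ represent $(Y(b),Z(b))$
as in \eqref{eq:rep}, and $c_\sigma(t)=\chi(\sigma t,t)$. Thus
$\widehat W=\Phi\circ(Y,Z)$, which proves the claims about the bijection and
the anchor.

If $(Y,Z)$ is projectable, $W$ is the restriction of the product vector field
$(\overrightarrow{Y},Z)$ on $\G\times\A^{k-1}$, where $\overrightarrow{Y}$ is
the right-invariant extension of $Y$. Brackets of product vector fields are
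taken factor by factor, which gives \eqref{eq:bracket}. Projectable sections
locally generate all sections, so the Leibniz rule completes the proof.
\end{proof}

\begin{remark}
The embedding of holonomic vectors $\iota:\A^k\to D(\A^k)$ of \cite{BGG} is
the weight vector field followed by $\mathrm{p}$. Given $\sj^k\gamma\in\A^k$,
take $g_\sigma=\gamma(\sigma)$ and
$\gamma_\sigma(t)=\gamma(\sigma+t)\cdot\gamma(\sigma)^{-1}$ in \eqref{eq:rep}.
Then $c_\sigma(t)=\gamma((1+\sigma)t)$, so $\Phi(Y,Z)=\iota(\sj^k\gamma)$.
Thus $\Phi^{-1}\circ\iota$ is obtained by sliding the starting point along the
curve; compare the canonical inclusion in \cite[Section 3]{M2}.
\end{remark}

\medskip
\noindent\textbf{As a homological vector field.} On $\Pi D(\A^k)$ use the odd
coordinates $\xi=\dot y_1$ and $v_w=\dot y_{w+1}-L_w\dot y_1$. By Theorem
\ref{thm:main}, the structure functions in these coordinates are those found
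in the proof of Proposition \ref{prop:weights}. The Lie algebroid differential
is therefore
\[
Q=\xi^a\rho_a^i\frac{\pa}{\pa x^i}
-\frac12\,\xi^a\xi^bC_{ab}^c\frac{\pa}{\pa\xi^c}
+\sum_{w=1}^{k-1}v_w^a\frac{\pa}{\pa y_w^a},
\]
which has bi-weight $(0,1)$. Up to notation and sign conventions this is the
vector field of \cite[Section 5.3]{BGG}, and \eqref{eq:shear} relates its
coordinates to those in which the linearisation is defined.

\begin{thebibliography}{99}

\bibitem{BGG}
A.~J.~Bruce, K.~Grabowska, J.~Grabowski, Linear duals of graded bundles and
higher analogues of (Lie) algebroids, J.~Geom.\ Phys.\ 101 (2016) 71--99,
arXiv:1409.0439.

\bibitem{BGG2}
A.~J.~Bruce, K.~Grabowska, J.~Grabowski, Higher order mechanics on graded
bundles, J.~Phys.~A 48 (2015) 205203, arXiv:1412.2719.

\bibitem{BGG3}
A.~J.~Bruce, K.~Grabowska, J.~Grabowski, Introduction to graded bundles,
arXiv:1605.03296.

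\bibitem{CSC}
M.~Crampin, W.~Sarlet, F.~Cantrijn, Higher-order differential equations and
higher-order Lagrangian mechanics, Math.\ Proc.\ Cambridge Philos.\ Soc.\ 99
(1986) 565--587.

\bibitem{GRa}
J.~Grabowski, Z.~Ravanpak, Nonassociative analogs of Lie groupoids,
arXiv:2101.07258.

\bibitem{GR}
J.~Grabowski, M.~Rotkiewicz, Graded bundles and homogeneity structures,
J.~Geom.\ Phys.\ 62 (2012) 21--36.

\bibitem{GU}
J.~Grabowski, P.~Urba\'nski, Algebroids -- general differential calculi on
vector bundles, J.~Geom.\ Phys.\ 31 (1999) 111--141.

\bibitem{HM}
P.~J.~Higgins, K.~Mackenzie, Algebraic constructions in the category of Lie
algebroids, J.~Algebra 129 (1990) 194--230.

\bibitem{JR}
M.~J\'o\'zwikowski, M.~Rotkiewicz, Prototypes of higher algebroids with
applications to variational calculus, arXiv:1306.3379.

\bibitem{Mac}
K.~C.~H.~Mackenzie, General Theory of Lie Groupoids and Lie Algebroids,
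Cambridge University Press, 2005.

\bibitem{M1}
E.~Mart\'{\i}nez, Lagrangian mechanics on Lie algebroids, Acta Appl.\ Math.\
67 (2001) 295--320.

\bibitem{M2}
E.~Mart\'{\i}nez, Higher-order variational calculus on Lie algebroids,
J.~Geom.\ Mech.\ 7 (2015) 81--108, arXiv:1501.06520.

\end{thebibliography}

\end{document}
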